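\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Fixed points and symmetries of biplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}
\keywords{Biplane; primitive permutation group; cartesian decomposition}

\begin{abstract}
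Alavi, Daneshkhah and Praeger proved that if a point-primitive automorphism group of a biplane preserves a cartesian decomposition, then its type is affine or twisted wreath. We give a short proof which also excludes twisted wreath type, and so solves a problem that they posed. The proof shows, without the O'Nan--Scott Theorem, that every point-primitive automorphism group of a biplane is affine or almost simple. The same counting of fixed points gives short proofs of their bounds for the automorphism groups of biplanes with block size $13$ or $16$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric design} with parameters $(v,k,\lambda)$ is a pair $\Dmc=(\Pmc,\Bmc)$, where $\Pmc$ is a set of $v$ \emph{points} and $\Bmc$ consists of $v$ subsets of size $k$, the \emph{blocks}, with exactly $\lambda$ blocks through any two points. It is standard that there are then $k$ blocks through each point, and that any two blocks share $\lambda$ points. A \emph{biplane} is such a design with $\lambda=2$. The purpose of this paper is to give short proofs of the two main theorems of Alavi, Daneshkhah and Praeger \cite{ADP} on automorphisms of biplanes, and to strengthen the second of them.

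The first theorem concerns the two smallest block sizes for which biplanes have not been classified. For $k=13$, Aschbacher \cite{Asch} constructed a dual pair of biplanes whose automorphism groups have order $110$, and Maranguni\'c \cite[Theorem 2]{Mar} proved that the automorphism group of any further example is a $3$-group. For $k=16$, no example is known.

\begin{theorem}[{\cite[Theorem 1.1]{ADP}}]\label{thm:small}
The following hold for a biplane $\Dmc$ with block size $k$.
\begin{enumerate}[\rm (a)]
\item If $k=13$ and $\Dmc$ is neither the Aschbacher biplane nor its dual, then $|\Aut(\Dmc)|$ divides $3$.
\item If $k=16$, then $|\Aut(\Dmc)|$ is a divisor of $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot13$.
\end{enumerate}
\end{theorem}

In \cite{ADP}, part (b) comes from an analysis of cycle types and Sylow subgroups, one prime at a time. Here we show that a point-stabiliser acts semiregularly on a set of $5$-tuples of blocks, so its order divides $16\cdot15\cdot14\cdot13\cdot12$. This number is exactly the bound without the factor $11$. Crnkovi\'c, Dumi\v{c}i\'c Danilovi\'c and Rukavina \cite{CDR}, building on \cite{ADP} and in part using a computer, later removed the factors $11$ and $13$. We do not use their result.

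The second theorem concerns primitive groups. Kantor \cite{Kan87} restricted the point-primitive groups of projective planes, and O'Reilly Regueiro \cite{Reg} showed that a point-primitive, flag-transitive group of a biplane is affine or almost simple. With no assumption on flags, \cite[Theorem 1.2]{ADP} states that a point-primitive group of a biplane which preserves a nontrivial cartesian decomposition has affine or twisted wreath type, and \cite[Problem 1.3]{ADP} asks for the latter type to be excluded. Our main result contains that theorem and solves the problem.

\begin{theorem}\label{thm:main}
Let $G$ be a point-primitive group of automorphisms of a biplane. Then
\begin{enumerate}[\rm (a)]
\item $G$ is of affine or almost simple type;
\item if $G$ preserves a nontrivial cartesian decomposition of the point-set, then $G$ is of affine type.
\end{enumerate}
\end{theorem}

Both types occur in part (a), and an example for part (b) with parameters $(16,6,2)$ is given in \cite[Example 7.8]{ADP}.

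The idea of the proof is as follows. The number $v=1+\binom k2$ is never divisible by $3$ or $5$, whereas every nonabelian simple group has an element of order $3$ or $5$. Such an element must therefore fix a point. If the socle of $G$ is a direct product of two insoluble groups, then an element of this kind in one factor fixes a whole orbit of the other. For a suitable order of the factors, this gives at least $\sqrt v$ fixed points, which a count of incidences shows to be too many.

This one argument replaces the reduction to two coordinates, the study of primitive groups with suborbits of length $3$ and $4$, and the analysis of orbits on a block in \cite[Section 7]{ADP}. The fact that $3\nmid v$ also replaces the Pell equation used there. The closest precedent known to us is Gill's theorem \cite[Theorem 2]{Gill} that a transitive group of a projective plane has at most one component. There each component contains an involution, which fixes a point because $v$ is odd.

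Beyond textbook facts, the proofs of the two theorems quote three results. Maranguni\'c's theorem is used only for Theorem~\ref{thm:small}(a), and the list of simple groups in Lemma~\ref{lem:simple} only for Theorem~\ref{thm:main}(b). Both are also inputs to \cite{ADP}, at the same steps. That list depends on the classification of finite simple groups, so our proof does too. The third result is Lemma~\ref{lem:35}, on elements of order $3$ or $5$. Remark~\ref{rem:frob} shows that Frobenius' theorem can take its place if one wants only the conclusion of \cite{ADP}.

Section~\ref{sec:defn} fixes notation and states the two group-theoretic lemmas. In Section~\ref{sec:fix} we prove all that we need about fixed points. Theorem~\ref{thm:small} is proved in Sections~\ref{sec:79} and~\ref{sec:121}. The proof of Theorem~\ref{thm:main} is in Section~\ref{sec:prod}, and may be read directly after Lemma~\ref{lem:odd}.

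\section{Definitions and notation}\label{sec:defn}

Groups and designs are finite. Throughout, $\Dmc=(\Pmc,\Bmc)$ is a biplane with parameters $(v,k,2)$, and as in \cite{ADP} we assume that $k\geq4$. (If $k=3$, then $v=4$ and every primitive group is affine.) We write $[\alpha]$ for the set of blocks through a point $\alpha$. Interchanging points and blocks gives the \emph{dual} biplane, which has the same parameters and the same automorphism group. When an automorphism $x$ is under discussion, $f$ is the number of its fixed points, and for a fixed point $\alpha$, $s_\alpha$ is the number of blocks in $[\alpha]$ that $x$ fixes.

An action is \emph{semiregular} if all stabilisers are trivial, and in that case the order of the group divides the size of the set. The \emph{socle} of a group is the product of its minimal normal subgroups. A primitive group has \emph{affine} type if its socle is elementary abelian and regular, \emph{almost simple} type if its socle is a nonabelian simple group, and \emph{twisted wreath} type if its socle is regular and is a direct product of more than one nonabelian simple group.

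A nontrivial \emph{cartesian decomposition} of $\Pmc$ is a set $\Emc=\{\Gamma_1,\dots,\Gamma_d\}$ of $d\geq2$ partitions of $\Pmc$, each with at least two parts, such that $\gamma_1\cap\dots\cap\gamma_d$ is a single point whenever $\gamma_i\in\Gamma_i$ for all $i$. It identifies $\Pmc$ with $\Gamma_1\times\dots\times\Gamma_d$. A group \emph{preserves} $\Emc$ if it permutes the partitions $\Gamma_i$.

The first of our two quoted lemmas is due to Thompson and Glauberman.

\begin{lemma}[\cite{Gla}; see also \cite{TW}]\label{lem:35}
A nonabelian simple group of order coprime to $3$ is a Suzuki group $\mathrm{Sz}(q)$, with $q$ an odd power of $2$. Consequently every insoluble group has an element of order $3$ or $5$.
\end{lemma}

The consequence holds because $5$ divides $q^2+1$, which divides $|\mathrm{Sz}(q)|$.

\begin{lemma}[{\cite[Theorem 1.1]{BPS}; see also \cite[Theorem 8.21]{PS}}]\label{lem:simple}
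Let $T$ be a transitive nonabelian simple subgroup of $\Sym(\Gamma)\wr\mathrm{S}_d$ in its product action on $\Gamma^d$, where $|\Gamma|,d\geq2$. Then $d=2$, and $(T,|\Gamma|)$ is one of
\[
(\mathrm{A}_6,6),\quad(\mathrm{M}_{12},12),\quad
\Bigl(\mathrm{P}\Omega_8^+(q),\frac{q^3(q^4-1)}{\gcd(2,q-1)}\Bigr),\quad
\Bigl(\mathrm{Sp}_4(q),\frac{q^2(q^2-1)}{2}\Bigr),
\]
with $q\geq4$ even in the last case. In particular, $3$ divides $|\Gamma|$.
\end{lemma}

\section{Fixed points of automorphisms of prime order}\label{sec:fix}

The formulae and bounds for fixed points in this section are known. They go back to work of Aschbacher \cite{Asch} and Kantor \cite{Kan69}, among others, and \cite[Section 4]{ADP} gives sharper forms and further references. We prove the forms that we need directly, using the classical labelling of points by pairs of blocks (see \cite{Cam}).

\begin{lemma}\label{lem:basic}
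Let $\alpha\in\Pmc$.
\begin{enumerate}[\rm (a)]
\item The map $\beta\mapsto[\alpha]\cap[\beta]$ is a bijection from $\Pmc\setminus\{\alpha\}$ to the set of $2$-subsets of $[\alpha]$, and it commutes with every automorphism fixing $\alpha$.
\item The number $v$ equals $1+\binom k2$, and is divisible by neither $3$ nor $5$.
\item If an automorphism fixes $\alpha$ and a block $B\in[\alpha]$, then it fixes exactly $s_\alpha$ points of $B$.
\item If $k\geq7$, then $k+\sqrt{k-2}<2\sqrt v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points lie on two blocks, and two blocks through $\alpha$ share exactly one further point. This gives (a) and the formula for $v$. Since $\binom k2\equiv0,1\pmod3$ and $\binom k2\equiv0,1,3\pmod5$, part (b) follows. In (c), the points of $B\setminus\{\alpha\}$ correspond to the pairs $\{B,B'\}$, and such a pair is invariant if and only if $B'$ is fixed. For (d), put $t=\sqrt{k-2}>2$. Then $k=t^2+2>3t$, so $(k+t)^2<2(k-t)(k+t)=4v$.
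\end{proof}

\begin{lemma}\label{lem:odd}
Let $x\in\Aut(\Dmc)$ have odd prime order and fix a point $\alpha$. Then
\[
f=1+\binom{s_\alpha}2,\qquad s_\alpha\leq1+\sqrt{k-2},\qquad 2f\leq k+\sqrt{k-2}.
\]
In particular, $f\leq4$ or $f<\sqrt v$.
\end{lemma}

\begin{proof}
Write $s=s_\alpha$. As $x$ has odd order, it fixes both members of every invariant pair. Hence the two blocks through two fixed points are fixed, the two points on two fixed blocks are fixed, and $f=1+\binom s2$ by Lemma~\ref{lem:basic}(a). Since $f<v$, we have $s<k$.

The inequalities are clear if $s=0$, so let $B\in[\alpha]$ be a fixed block. It contains exactly $s$ fixed points, so it also contains a point $\beta$ which is not fixed. None of the other $k-1$ blocks through $\beta$ is fixed, so each of them contains at most one fixed point. Every fixed point lies on two blocks through $\beta$, and therefore
\begin{equation}\label{eq:odd}
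s^2-s+2=2f\leq s+(k-1).
\end{equation}
Thus $(s-1)^2\leq k-2$, and then \eqref{eq:odd} gives $2f\leq k+\sqrt{k-2}$. It follows that $f\leq4$ if $k\leq6$, and that $f<\sqrt v$ if $k\geq7$, by Lemma~\ref{lem:basic}(d).
\end{proof}

The companion result for involutions is not needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:inv}
Let $x\in\Aut(\Dmc)$ have order $2$ and fix a point $\alpha$. Then $s_\alpha\leq2+\sqrt{k-2}$ and $f\leq k+\sqrt{k-2}$.
\end{lemma}

\begin{proof}
Write $s=s_\alpha$. There are $\binom s2+(k-s)/2$ invariant pairs in $[\alpha]$, so Lemma~\ref{lem:basic}(a) gives $2f=k+1+(s-1)^2$. Both bounds are clear if $s\leq2$, so assume that $s\geq3$. The formula for $2f$ holds at every fixed point $\gamma$, which forces $s_\gamma=s$. By Lemma~\ref{lem:basic}(c), a fixed block therefore contains at most $s$ fixed points. Any other block $C$ contains at most two, since they lie in $C\cap C^x$.

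Take a point $\beta\neq\beta^x$. A fixed block through $\beta$ contains $\beta^x$, so there are at most two such blocks. Counting as for \eqref{eq:odd}, we obtain
\[
k+1+(s-1)^2=2f\leq2s+2(k-2).
\]
Hence $(s-2)^2\leq k-2$, and $f\leq k+(s-2)\leq k+\sqrt{k-2}$.
\end{proof}

\section{Biplanes with parameters $(79,13,2)$}\label{sec:79}

\begin{proof}[\bf Proof of Theorem~\ref{thm:small}(a)]
By Maranguni\'c's theorem, stated in the introduction, $G=\Aut(\Dmc)$ is a $3$-group. It therefore fixes a point $\alpha$. Let $x\in G$ have order $3$. Then $s_\alpha\equiv13\pmod3$, so $s_\alpha\in\{1,4\}$ by Lemma~\ref{lem:odd}.

Suppose that $s_\alpha=4$. By the same lemma, $f=7$ and $s_\gamma=4$ for every fixed point $\gamma$. A block through two fixed points is fixed, and so contains exactly four fixed points by Lemma~\ref{lem:basic}(c). There are thus $2\binom72/\binom42=7$ such blocks. They cover at most $7\cdot9=63$ of the $72$ points moved by $x$, so some moved point $\beta$ lies on none of them. Each of the $13$ blocks through $\beta$ then contains at most one fixed point, while each of the $7$ fixed points lies on two of these blocks. This is impossible.

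Hence no element of order $3$ fixes two blocks of $[\alpha]$, and $G$ is semiregular on the $13\cdot12$ ordered pairs of distinct blocks of $[\alpha]$. As $G$ is a $3$-group, its order divides $3$.
\end{proof}

\section{Biplanes with parameters $(121,16,2)$}\label{sec:121}

In this section $\Dmc$ has parameters $(121,16,2)$, and $G=\Aut(\Dmc)$.

\begin{proposition}\label{prop:stab}
The stabiliser in $G$ of a point or of a block has order dividing
\[
16\cdot15\cdot14\cdot13\cdot12=2^7\cdot3^2\cdot5\cdot7\cdot13.
\]
\end{proposition}

\begin{proof}
By duality it is enough to consider a point $\alpha$. Let $x\in G_\alpha$ have prime order. If this order is odd, then $s_\alpha\leq1+\sqrt{14}<5$ by Lemma~\ref{lem:odd}. If it is $2$, then $s_\alpha$ is even, and $s_\alpha\leq2+\sqrt{14}<6$ by Lemma~\ref{lem:inv}. In both cases $s_\alpha\leq4$. So $G_\alpha$ is semiregular on the ordered $5$-tuples of distinct blocks of $[\alpha]$.
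\end{proof}

It remains to treat the prime $11$. As in \cite{ADP}, this is done by the standard self-conjugacy test for difference sets \cite[Theorem 4.4]{Lan}, and we write out the case required.

\begin{proof}[\bf Proof of Theorem~\ref{thm:small}(b)]
For $p\neq11$, a Sylow $p$-subgroup of $G$ fixes a point, so its order divides the number in Proposition~\ref{prop:stab}. By the same proposition, a Sylow $11$-subgroup $Q$ is semiregular on points and on blocks. We need only exclude $|Q|=121$.

In that case $Q$ is abelian and regular, so we may identify $\Pmc$ with $Q$, and a block $B$ satisfies $|B\cap Bg|=2$ for all $g\neq1$ in $Q$. Let $\zeta=e^{2\pi i/11}$, let $\chi:Q\to\langle\zeta\rangle$ be a nontrivial homomorphism, and put $z=\sum_{g\in B}\chi(g)\in\Zbb[\zeta]$. Then
\[
z\bar z=\sum_{g\in Q}|B\cap Bg|\,\chi(g)=16+2\sum_{g\neq1}\chi(g)=14.
\]
Since $2$ is a primitive root modulo $11$, the ideal $2\Zbb[\zeta]$ is prime. It therefore contains one of $z$ and $\bar z$, and hence both. But then $14/4$ is an algebraic integer, a contradiction.
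\end{proof}

\section{Biplanes and primitive groups}\label{sec:prod}

\subsection{Transitive direct products}

The following proposition treats at once all primitive groups whose socle is neither abelian nor simple.

\begin{proposition}\label{prop:prod}
A point-transitive group of automorphisms of a biplane is not a direct product of two insoluble groups.
\end{proposition}

\begin{proof}
Suppose that $X\times Y\leq\Aut(\Dmc)$ is transitive on $\Pmc$, with $X$ and $Y$ insoluble. As $X$ and $Y$ are normal subgroups, the $X$-orbits have a common length $a$ and the $Y$-orbits have a common length $b$. We may assume that $a\leq b$. For any point $\alpha$, the set $\Pmc=(\alpha^X)^Y$ is a union of at most $a$ orbits of $Y$, so $v\leq ab\leq b^2$. Also $b\geq5$, because the insoluble group $Y$ embeds in a direct power of $\mathrm{S}_b$.

By Lemma~\ref{lem:35}, there is an element $x\in X$ of order $3$ or $5$. By Lemma~\ref{lem:basic}(b), it fixes a point. Since $x$ commutes with $Y$, it fixes every point in the $Y$-orbit of that point. Thus $f\geq b\geq\max\{5,\sqrt v\}$, contrary to Lemma~\ref{lem:odd}.
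\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

(a) Every nontrivial normal subgroup of the primitive group $G$ is transitive. If $G$ has an abelian minimal normal subgroup, then this subgroup is elementary abelian, regular and self-centralising, so it is the socle and $G$ is of affine type. Otherwise the socle is a transitive direct product of nonabelian simple groups. By Proposition~\ref{prop:prod} there is only one factor, so $G$ is of almost simple type.

(b) Let $G$ preserve $\Emc=\{\Gamma_1,\dots,\Gamma_d\}$, with $d\geq2$. If a $G$-orbit on $\Emc$ were a proper subset of $\Emc$, then the common refinement of its members would be a nontrivial $G$-invariant partition of $\Pmc$. So $G$ is transitive on $\Emc$, and all the $\Gamma_i$ have the same size. Identifying each of them with one set $\Gamma$, we have $\Pmc=\Gamma^d$ and $G\leq\Sym(\Gamma)\wr\mathrm{S}_d$ in product action. If $G$ were almost simple, then Lemma~\ref{lem:simple}, applied to its socle, would show that $3$ divides $v$, contrary to Lemma~\ref{lem:basic}(b). By part (a), $G$ is of affine type. \qed

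\begin{remark}\label{rem:frob}
Most of the proof of \cite[Theorem 1.2]{ADP} is devoted to the O'Nan--Scott types PA, HC and CD (product action, holomorph compound and compound diagonal). These can be excluded without Lemma~\ref{lem:35}, as follows.

In each of these types, $\Pmc=\Gamma^d$ with $d\geq2$ and $|\Gamma|\geq5$, and the socle is $K^d$ acting coordinatewise. Here $K$ is a direct product of nonabelian simple groups, and is transitive but not regular on $\Gamma$. Suppose that no nonidentity element of $K$ fixes two points of $\Gamma$. By Frobenius' theorem, $K$ then has a proper normal subgroup, its Frobenius kernel, which contains its own centraliser. This is impossible, because every normal subgroup of $K$ is a direct factor. Hence some element of prime order in $K\times1^{d-1}$ fixes at least $2|\Gamma|^{d-1}\geq2\sqrt v$ points. However $v\geq25$, so $k\geq7$, and Lemmas~\ref{lem:basic}(d), \ref{lem:odd} and~\ref{lem:inv} give $f<2\sqrt v$, a contradiction.

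Groups of holomorph simple or simple diagonal type preserve no nontrivial cartesian decomposition \cite[Theorems 8.4 and 9.19]{PS}, and almost simple groups were treated in (b) above. This leaves the affine and twisted wreath types, which is the conclusion of \cite[Theorem 1.2]{ADP}.
\end{remark}

\end{document}
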